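\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\HZ}{\mathcal{H}_{\Z}}
\newcommand{\Hp}{\mathcal{H}_{\Z_{\ge 1}}}
\newcommand{\Hn}{\mathcal{H}_{\Z_{\le 0}}}
\newcommand{\Hpd}{\mathcal{H}^*_{\Z_{\ge 1}}}
\newcommand{\Hnd}{\mathcal{H}^*_{\Z_{\le 0}}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3.2mu\sqcup}}
\newcommand{\shp}{\sh_{\ge 1}}
\newcommand{\shn}{\sh_{\le 0}}
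\newcommand{\Dp}{\Delta_{\ge 1}}
\newcommand{\Dn}{\Delta_{\le 0}}
\newcommand{\cks}{\mathbin{\circledS}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[A short proof of the Riemann-type duality]{A short proof of the
Riemann-type duality\\ of shuffle Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Guo, Xiang and
Zhang: the reflection $s\mapsto 1-s$ puts the differential Hopf algebras attached
to the positive and to the nonpositive arguments of multiple zeta functions in
graded duality. A linear change of variables turns the nonpositive algebra into
the tensor algebra on $\Q[t]$. The recursion that defines each of the two
coproducts is then the transpose of a Leibniz rule on the other side. No
structure constant is computed, and the Hopf algebra structure on the positive
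side, which was an input to the original proof, comes out as a consequence.
\end{abstract}

\subjclass[2020]{11M32, 16T05, 16T30, 16W25}
\keywords{multiple zeta value, shuffle product, differential Hopf algebra,
duality, tensor algebra}

\maketitle

\tableofcontents

\section{Introduction}
This paper derives the Riemann-type duality between two Hopf algebras of multiple
zeta indices from the chain rule and the Leibniz rule.

\subsection{Multiple zeta values and the Riemann-type duality}
The values of the series
\begin{equation}\label{eq:zeta}
\zeta(s_1,\ldots,s_k)=\sum_{t_1,\ldots,t_k\ge 1}
\frac{1}{(t_1+\cdots+t_k)^{s_1}(t_2+\cdots+t_k)^{s_2}\cdots t_k^{s_k}}
\end{equation}
at positive integers with $s_1\ge 2$ are the {\bf multiple zeta values} (MZVs).
They multiply according to a shuffle product on the space $\Hp$ spanned by the
positive indices. Guo, Hu, Xiang and Zhang made this shuffle algebra into a Hopf
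algebra~\cite{GHXZ1} and extended its product to all integer
indices~\cite{GHXZ2}. The nonpositive indices then span a subalgebra $\Hn$.

Guo, Xiang and Zhang~\cite[Theorem~3.5]{GXZ1} proved that $\Hp$ and $\Hn$ are
differential Hopf algebras in graded duality, through the map
\[
\varphi:\Hp\longrightarrow\Hnd,\qquad
[s_1,\ldots,s_k]\mapsto[1-s_1,\ldots,1-s_k]^*,
\]
which imitates the functional equation of the Riemann zeta function. The Hopf
algebra $\Hp$ has since been studied further in~\cite{GXZ2,GXZ3}, but we know of
no other proof of the duality.

The proof in~\cite{GXZ1} takes the Hopf algebra $\Hp$ from~\cite{GHXZ1}, where it
is obtained from a locality Hopf algebra of fractions. The remaining axioms are
checked on the two sides separately. That $\varphi$ respects products is deduced
from a generalized Euler decomposition formula, and that it respects coproducts
from nested inductions on the structure constants of $\Hn$.

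\subsection{The duality through a change of variables}

\subsubsection{The method}
At a nonpositive index, the summand in Eq.~\eqref{eq:zeta} is a monomial in the
linear forms $y_j=t_j+\cdots+t_k$. These forms are coordinates, so the depth $k$
part of $\Hn$ is the full polynomial ring in $k$ variables. In the coordinates
$y_j$, the map $\varphi$ extracts coefficients. In the coordinates $t_j$, the
product of $\Hn$ is concatenation, so $\Hn$ is a tensor algebra and its Hopf
algebra axioms are standard.

Each of the two coproducts is defined by prescribing how it commutes with some
operators, and the transposes of those operators are familiar ones.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
coproduct & defining operators & their transposes\\ \hline
$\Dn$ & $J$ and $L$ & deletion of a first letter $x_0$ or $x_1$\\
$\Dp$ & $\delta_i$ & $\partial/\partial t_i$
\end{tabular}
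\end{center}
The Leibniz rules for the operators in the last column transpose to the
definitions of the two coproducts, and this proves the duality. Every axiom for
$\Hp$, including the main theorem of~\cite{GHXZ1}, then follows by transport of
structure.

\subsubsection{Relation to earlier work}
The definitions and the theorem are those of~\cite{GHXZ1,GHXZ2,GXZ1}.
From~\cite{GXZ1} we also keep the plan of recognizing a transposed product by the
recursion it satisfies, and the treatment of the operator $J$ by transposition.
The summands in Eq.~\eqref{eq:zeta} are known as Chen fractions. They are used
with positive exponents in~\cite{GX,GHXZ1} and with integer exponents
in~\cite{GHXZ2}, and the operators $\delta_i$ were modeled on their partial
derivatives in~\cite{GHXZ1}. Here we differentiate on the dual side, where the
fractions are polynomials and no locality is needed.

The passage between monomials in the $y_j$ and in the $t_j$ is the passage between
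words and Magnus polynomials studied by Nakamura~\cite{Na}. For polylogarithms at
nonpositive indices it appears in the work of Duchamp, Hoang Ngoc Minh and
Ngo~\cite{DHN} and of Kitamura~\cite{Ki}. A commutative counterpart of the Hopf
algebra $\Hn$ is due to Ebrahimi-Fard, Manchon and Singer~\cite{EMS}. Finally,
Proposition~\ref{pp:alg} is a form of the classical duality between the shuffle
product and the coproduct for which letters are primitive~\cite[Chapter~1]{Re}.

The proof below relies on no result from the papers just cited. It uses only the
Hopf algebra structures of a tensor algebra and of a graded dual~\cite{Re,Sw},
both recalled in Section~\ref{s:diff}.

\subsection{Outline of the paper}
Section~\ref{s:diff} defines the operations on $\Hp$ and $\Hn$ and identifies
$\Hn$ with a tensor algebra (Proposition~\ref{pp:model}). In
Section~\ref{ss:main} we compute the transposes in the table, state the duality
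(Theorem~\ref{t:main}) and reduce it to two identities. These are proved in
Sections~\ref{ss:alg} and~\ref{ss:coalg}.

\section{The two differential Hopf algebras}\label{s:diff}
This section collects the definitions and then describes $\Hn$ by polynomials. All
vector spaces are over $\Q$. For a linear operator $d$, write
$\widehat d:=d\ot\id+\id\ot d$.

\begin{defn}[\cite{GXZ1}]
A Hopf algebra $(H,m,u,\Delta,\vep,S)$ together with a linear operator $d$ is a
{\bf differential Hopf algebra} if
\[
d\,m=m\,\widehat d,\qquad \Delta\, d=\widehat d\,\Delta,\qquad dS=Sd.
\]
The first two conditions say that $d$ is a {\bf derivation} and a
{\bf coderivation}.
\end{defn}

If $H$ is a graded Hopf algebra with finite-dimensional components, then its graded
dual $H^*$ is a Hopf algebra under the transposed maps. For a homogeneous $d$,
transposition exchanges the first two conditions above and preserves the third. So
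$(H^*,d^*)$ is a differential Hopf algebra whenever $(H,d)$ is.

For $X\subseteq\Z$, let $\mathcal H_X$ have as a basis the symbols $[\vec s\,]$
with $\vec s\in X^k$, $k\ge0$. The number $\dep(\vec s\,):=k$ is the {\bf depth},
and the symbol of depth $0$ is written $\one$. The {\bf weight} of $[\vec s\,]$ is
$\sum_j s_j$ in $\Hp$ and $\sum_j(1-s_j)$ in $\Hn$. Both spaces are
finite-dimensional in each weight, and graded duals refer to the weight. The units
$u_{\ge1},u_{\le0}$ send $1$ to $\one$, and the counits $\vep_{\ge1},\vep_{\le0}$
take the coefficient of $\one$.

\subsection{The operations on $\Hp$}\label{ss:pos}
Identify $[s_1,\ldots,s_k]\in\Hp$ with the word
$x_0^{s_1-1}x_1\cdots x_0^{s_k-1}x_1$. Thus $\Hp$ is spanned by the empty word
$\one$ and the words in $x_0,x_1$ that end in $x_1$. The {\bf shuffle product}
$\shp$ is the weight-graded product with unit $\one$ given by
\begin{equation}\label{eq:shuffle}
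x_pv\shp x_qw=x_p(v\shp x_qw)+x_q(x_pv\shp w),\qquad p,q\in\{0,1\}.
\end{equation}
Let $R_p$ be the operator on $\Hp$ that sends $x_pw$ to $w$ and kills all words not
beginning with $x_p$, including $\one$. Applying $R_0$ and $R_1$ to
Eq.~\eqref{eq:shuffle} shows that \emph{both are derivations of $\shp$}. The
differential operator of $\Hp$ is $J_{\ge1}:=R_0$. It sends $[s_1,\vec s\,]$ to
$[s_1-1,\vec s\,]$ if $s_1>1$, and to $0$ if $s_1=1$.

For $i\in\Z$, let $\delta_i$ act in depth $k$ by
\[
\delta_i[s_1,\ldots,s_k]:=\sum_{j=1}^i s_j[s_1,\ldots,s_j+1,\ldots,s_k]
\quad\text{if } 1\le i\le k,
\]
and by zero otherwise. Put
$(\id\cks\delta_i)([\vec s\,]\ot b):=[\vec s\,]\ot\delta_{i-\dep(\vec s\,)}(b)$,
and let $[1_n]$ be the symbol with $n$ entries, all equal to $1$. The coproduct
$\Dp:\Hp\to\Hp\ot\Hp$ is the linear map specified by
\begin{equation}\label{eq:Dp}
\Dp[1_n]=\sum_{j=0}^n[1_j]\ot[1_{n-j}],\qquad
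\Dp\delta_i=(\delta_i\ot\id+\id\cks\delta_i)\Dp
\end{equation}
for $n\ge0$ and $i\ge1$. At most one map satisfies Eq.~\eqref{eq:Dp}, because
\[
(\delta_i-\delta_{i-1})[s_1,\ldots,s_k]=s_i[s_1,\ldots,s_i+1,\ldots,s_k],
\qquad 1\le i\le k,
\]
so that every symbol of depth $k$ is reached from $[1_k]$. Existence is part of
Proposition~\ref{pp:coalg}.

\subsection{The operations on $\Hn$}\label{ss:neg}
Define operators $J=J_{\le0}$ and $L$ on $\Hn$ by
\[
J\one:=0,\qquad J[s_1,\vec s\,]:=[s_1-1,\vec s\,],\qquad
L[\vec s\,]:=[0,\vec s\,].
\]
The product $\shn$ is specified as the associative product with unit $\one$ for
which $[0]\shn f=Lf$ and $J$ is a derivation. These conditions force
\begin{equation}\label{eq:shn}
(Lf)\shn g=L(f\shn g),\qquad (Jf)\shn g=J(f\shn g)-f\shn Jg.
\end{equation}
The coproduct $\Dn:\Hn\to\Hn\ot\Hn$ is the linear map specified by
\begin{equation}\label{eq:Dn}
\Dn\one=\one\ot\one,\qquad \Dn J=\widehat J\,\Dn,\qquad \Dn L=\widehat L\,\Dn.
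\end{equation}
In~\cite{GXZ1} the last condition is written as the pair of conditions
$\Dn[0]=[0]\ot\one+\one\ot[0]$ and $\Dn[0,\vec s\,]=\Dn[0]\shn\Dn[\vec s\,]$.

Every symbol other than $\one$ is $Jf$ or $Lf$ for a symbol $f$ whose weight is
smaller by one. Hence Eqs.~\eqref{eq:shn} and~\eqref{eq:Dn} allow at most one
product and at most one coproduct. Existence is part of
Proposition~\ref{pp:model}.

\begin{remark}
In~\cite{GXZ1} the two products are also described as restrictions of the extended
shuffle product $\sh$ on $\HZ$. We check that this gives the same products. The
product $\sh$ is associative, depth-graded and has unit $\one$. It satisfies
$[0]\sh[\vec s\,]=[0,\vec s\,]$, the symbol $[0]$ commutes with $[\vec s\,]$ when
$s_1>0$, and $J$, defined on $\HZ$ by the formula above, is a derivation. So $\sh$
obeys Eq.~\eqref{eq:shn} and restricts to $\shn$. For nonempty words $v,w\in\Hp$ we
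have $v\sh w=J^{-1}(Jv\sh w+v\sh Jw)$, as $J$ is bijective in positive depth. Since
$J(x_0z)=z$ and $J(x_1z)=[0]\sh z$, induction on the weight turns this identity
into Eq.~\eqref{eq:shuffle}. So $\sh$ restricts to $\shp$.
\end{remark}

\subsection{The differential Hopf algebra $\Hn$ as a tensor algebra}
Let $P_k:=\Q[t_1,\ldots,t_k]$. The forms $y_j:=t_j+\cdots+t_k$, $1\le j\le k$, are
a second system of coordinates, so their monomials are a basis of $P_k$. From now
on we identify
\begin{equation}\label{eq:ident}
\Hn=\bigoplus_{k\ge0}P_k,\qquad
[s_1,\ldots,s_k]=y_1^{-s_1}\cdots y_k^{-s_k}\in P_k.
\end{equation}
The sum is external: the constant $1$ is $\one$ in $P_0$, it is $[0]$ in $P_1$, and
so on.

\begin{prop}\label{pp:model}
The operations $\shn$ and $\Dn$ exist and, with $J$, make $\Hn$ a weight-graded
differential Hopf algebra. For $f\in P_k$ and $g\in P_\ell$,
\begin{equation}\label{eq:concat}
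f\shn g=f(t_1,\ldots,t_k)\,g(t_{k+1},\ldots,t_{k+\ell})\in P_{k+\ell}.
\end{equation}
\end{prop}

\begin{proof}
Take Eq.~\eqref{eq:concat} as the definition of a product. Reading
$t_1^{n_1}\cdots t_k^{n_k}$ as $t^{n_1}\ot\cdots\ot t^{n_k}$, we see that it makes
$\Hn$ the tensor algebra on $P_1=\Q[t]$, with $t^n$ in weight $n+1$. Give it the
standard graded Hopf algebra structure: $\Dn$ is the algebra homomorphism for which
$P_1$ consists of primitive elements, and the antipode is
$S_{\le0}f=(-1)^kf(t_k,\ldots,t_1)$ on $P_k$.

By Eq.~\eqref{eq:ident}, for $f\in P_k$ we have
\[
Lf=f(t_2,\ldots,t_{k+1})=[0]\shn f,\qquad Jf=(t_1+\cdots+t_k)f.
\]
The second formula shows that $J$ is a derivation and commutes with $S_{\le0}$. The
first gives $\Dn L=\widehat L\,\Dn$, since $[0]$ is primitive. Finally, the maps
$D=\Dn J$ and $D=\widehat J\,\Dn$ both satisfy
$D(f\shn g)=Df\shn\Dn g+\Dn f\shn Dg$. They agree on the generating space $P_1$
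because $J(P_1)\subseteq P_1$, so they are equal. Thus all the conditions of
Section~\ref{ss:neg} hold, and $J$ is a coderivation.
\end{proof}

\section{The duality of the two differential Hopf algebras}\label{s:dual}
We now view $\varphi$ as a pairing and show that each product is the transpose of
the coproduct on the other side.

\subsection{The Riemann-type dual map and the main theorem}\label{ss:main}

\begin{defn}[\cite{GXZ1}]
Let $\{[\vec s\,]^*\}$ be the basis of $\Hnd$ dual to the symbols. The
{\bf Riemann-type dual map} $\varphi:\Hp\to\Hnd$ is given on the basis by
$\varphi[s_1,\ldots,s_k]:=[1-s_1,\ldots,1-s_k]^*$, $k\ge0$.
\end{defn}

This map is a weight-preserving linear bijection. Hence
$\pair af:=\varphi(a)(f)$ is a pairing of $\Hp$ with $\Hn$ that is perfect in each
weight. Symbols of different weights or different depths are orthogonal. We pair
tensor products factor by factor. For $\vec s\in\Z_{\ge1}^k$ and $f\in P_k$,
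\begin{equation}\label{eq:coeff}
\pair{[\vec s\,]}{f}=\text{the coefficient of }
y_1^{s_1-1}\cdots y_k^{s_k-1}\text{ in }f.
\end{equation}
In particular $\pair{[1_k]}{f}=f(0)$, the constant term of $f$. Let $\partial_i$
act on $P_k$ as $\partial/\partial t_i$ if $1\le i\le k$, and as zero for all other
$i\in\Z$.

\begin{lemma}\label{l:adj}
For $a\in\Hp$, $f\in\Hn$ and $i\in\Z$,
\[
\pair{R_0a}{f}=\pair{a}{Jf},\qquad
\pair{R_1a}{f}=\pair{a}{Lf},\qquad
\pair{\delta_ia}{f}=\pair{a}{\partial_if}.
\]
\end{lemma}

\begin{proof}
For the first two identities, let $f$ be the symbol dual to a word $w\in\Hp$. Both
sides of the first identity are the coefficient of $x_0w$ in $a$, which is zero if
$w=\one$. Both sides of the second are the coefficient of $x_1w$ in $a$.

The operators $\delta_i$ and $\partial_i$ preserve the depth, and vanish in depth
$k$ unless $1\le i\le k$. So for the third identity let $a=[s_1,\ldots,s_k]$,
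$f\in P_k$ and $1\le i\le k$. The chain rule gives
$\partial/\partial t_i=\sum_{j\le i}\partial/\partial y_j$. By
Eq.~\eqref{eq:coeff},
\[
\pair{a}{\partial_if}=\sum_{j=1}^i\pair{a}{\partial f/\partial y_j}
=\sum_{j=1}^i s_j\pair{[s_1,\ldots,s_j+1,\ldots,s_k]}{f}
=\pair{\delta_ia}{f}.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem~3.5]{GXZ1}}]\label{t:main}
The operations of Section~\ref{s:diff} make $\Hp$ and $\Hn$ differential Hopf
algebras. With $S_{\ge1}$ and $S_{\le0}$ their antipodes, both of the following
maps are isomorphisms of differential Hopf algebras:
\begin{align*}
\varphi:\ &(\Hp,\shp,u_{\ge1},\Dp,\vep_{\ge1},S_{\ge1},J_{\ge1})\\
&\qquad\longrightarrow
(\Hnd,\Dn^*,\vep_{\le0}^*,\shn^*,u_{\le0}^*,S_{\le0}^*,J_{\le0}^*),\\
\varphi^*:\ &(\Hn,\shn,u_{\le0},\Dn,\vep_{\le0},S_{\le0},J_{\le0})\\
&\qquad\longrightarrow
(\Hpd,\Dp^*,\vep_{\ge1}^*,\shp^*,u_{\ge1}^*,S_{\ge1}^*,J_{\ge1}^*).
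\end{align*}
\end{theorem}

\begin{proof}
By Proposition~\ref{pp:model}, $\Hn$ is a differential Hopf algebra, and hence so
is $\Hnd$. For $a,b\in\Hp$ and $f,g\in\Hn$, Propositions~\ref{pp:alg}
and~\ref{pp:coalg} below give
\begin{align}
\pair{a\shp b}{f}&=\pair{a\ot b}{\Dn f},\label{eq:A}\\
\pair{\Dp a}{f\ot g}&=\pair{a}{f\shn g}.\label{eq:B}
\end{align}
Also $\pair{\one}{f}=\vep_{\le0}(f)$ and $\pair{a}{\one}=\vep_{\ge1}(a)$ by
definition, and $\pair{J_{\ge1}a}{f}=\pair{a}{J_{\le0}f}$ by Lemma~\ref{l:adj}.
These five identities say that the bijection $\varphi$ carries the product,
coproduct, unit, counit and differential operator of $\Hp$ to those of $\Hnd$.
Therefore $\Hp$ is a differential Hopf algebra, its antipode is
$S_{\ge1}=\varphi^{-1}S_{\le0}^*\varphi$ by the uniqueness of antipodes, and
$\varphi$ is an isomorphism of differential Hopf algebras. Passing to graded duals
gives the assertion for $\varphi^*$.
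\end{proof}

\subsection{The transpose of the product of $\Hp$}\label{ss:alg}
The first identity comes from the Leibniz rule for $R_0$ and $R_1$.

\begin{prop}\label{pp:alg}
The transpose of $\shp$ is $\Dn$, that is, Eq.~\eqref{eq:A} holds.
\end{prop}

\begin{proof}
Since $\shp$ is graded, the rule $\pair{a\ot b}{\Delta f}:=\pair{a\shp b}{f}$
defines a linear map $\Delta:\Hn\to\Hn\ot\Hn$, and $\Delta\one=\one\ot\one$. As
$R_0$ is a derivation, Lemma~\ref{l:adj} gives
\[
\pair{a\ot b}{\Delta Jf}=\pair{R_0(a\shp b)}{f}
=\pair{\widehat{R_0}(a\ot b)}{\Delta f}=\pair{a\ot b}{\widehat J\Delta f}.
\]
The same holds with $R_1$ and $L$ in place of $R_0$ and $J$. So $\Delta$ satisfies
Eq.~\eqref{eq:Dn}, and $\Delta=\Dn$.
\end{proof}

\subsection{The transpose of the product of $\Hn$}\label{ss:coalg}
The second identity comes from the Leibniz rule for partial derivatives.

\begin{prop}\label{pp:coalg}
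The transpose of $\shn$ satisfies Eq.~\eqref{eq:Dp}. Thus $\Dp$ exists and
Eq.~\eqref{eq:B} holds.
\end{prop}

\begin{proof}
Since $\shn$ is graded, the rule $\pair{\Delta a}{f\ot g}:=\pair{a}{f\shn g}$
defines a linear map $\Delta:\Hp\to\Hp\ot\Hp$. Let $f\in P_k$ and $g\in P_\ell$.
From Eq.~\eqref{eq:concat} we read off
\[
(f\shn g)(0)=f(0)g(0),\qquad
\partial_i(f\shn g)=\partial_if\shn g+f\shn\partial_{i-k}g.
\]
By the first formula, $\pair{\Delta[1_n]}{f\ot g}$ equals
$\pair{[1_k]}{f}\pair{[1_\ell]}{g}$ if $n=k+\ell$, and it is zero otherwise. Hence
$\Delta[1_n]=\sum_j[1_j]\ot[1_{n-j}]$. By the second formula and
Lemma~\ref{l:adj},
\begin{align*}
\pair{\Delta\delta_ia}{f\ot g}=\pair{a}{\partial_i(f\shn g)}
&=\pair{\Delta a}{\partial_if\ot g+f\ot\partial_{i-k}g}\\
&=\pair{(\delta_i\ot\id+\id\cks\delta_i)\Delta a}{f\ot g}.
\end{align*}
The last step holds because $f$ pairs only with left factors of depth $k$, and on
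those tensors $\id\cks\delta_i$ is $\id\ot\delta_{i-k}$. So $\Delta$ satisfies
Eq.~\eqref{eq:Dp}.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. As a by-product, the recursion
for $\Dp$ can be solved in closed form.

\begin{coro}
Let $G(z_1,\ldots,z_k):=\sum_{\vec s\in\Z_{\ge1}^k}[\vec s\,]\,
z_1^{s_1-1}\cdots z_k^{s_k-1}$, which is $\one$ for $k=0$. Then, with $z_{k+1}:=0$,
\[
\Dp G(z_1,\ldots,z_k)=\sum_{j=0}^k
G(z_1-z_{j+1},\ldots,z_j-z_{j+1})\ot G(z_{j+1},\ldots,z_k).
\]
\end{coro}

\begin{proof}
By Eq.~\eqref{eq:coeff}, pairing with $G(z_1,\ldots,z_k)$ evaluates an element of
$P_k$ at $y=z$. Let $f\in P_j$ and $g\in P_{k-j}$, each written in its own
$y$-coordinates. Since $t_i+\cdots+t_j=y_i-y_{j+1}$ in $P_k$, with $y_{k+1}:=0$,
Eq.~\eqref{eq:concat} reads
\[
f\shn g=f(y_1-y_{j+1},\ldots,y_j-y_{j+1})\,g(y_{j+1},\ldots,y_k).
\]
Now apply Eq.~\eqref{eq:B}.
\end{proof}

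For example, the coefficient of $z_1z_2$ for $k=2$ gives
\[
\Dp[2,2]=\one\ot[2,2]+[2]\ot[2]-2\,[3]\ot[1]+[2,2]\ot\one,
\]
which is the value found by recursion in~\cite[Section~2.1]{GHXZ1}.

\end{document}
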